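\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cd{\operatorname{cd}}
\def\cat{\operatorname{cat}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}

\title[The LS-category of homomorphisms of nilpotent groups]{A short computation of the LS-category of homomorphisms of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the Dranishnikov--Kuanyshov equality $\cat\phi=\cd(\phi)$ for homomorphisms of finitely generated torsion free nilpotent groups. The target may be any group, provided that the image is torsion free, and we show that this proviso cannot be dropped. We also give an elementary construction of an aspherical $4$-manifold with a map to $T^3$ for which the equality fails.
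\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
Let $\phi:\Gamma\to\Lambda$ be a homomorphism, induced by a map of classifying spaces $f:B\Gamma\to B\Lambda$. Its {\em LS-category} $\cat\phi$ is the least $k$ for which $B\Gamma$ is a union of $k+1$ open sets on each of which $f$ is nullhomotopic. Its {\em cohomological dimension} $\cd(\phi)$ is the supremum of those $k$ for which $\phi^*:H^k(\Lambda,M)\to H^k(\Gamma,M)$ is nonzero for some $\Lambda$-module $M$.
\end{defn}

The first invariant was studied by Scott~\cite{Sc}, and the second was introduced by Grant~\cite{Gr}. They agree for identity homomorphisms, by the Eilenberg--Ganea theorem~\cite{EG}. Scott extended this to monomorphisms and to homomorphisms of free and of free abelian groups, while Goodwillie~\cite{Gr} showed that they differ in general. Dranishnikov and Kuanyshov obtained the following result.

\begin{thm}[{\cite[Theorem 4.3]{DK}}]\label{DK}
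If $\Gamma$ and $\Lambda$ are finitely generated torsion free nilpotent groups, then $\cat\phi=\cd(\phi)$ for every homomorphism $\phi:\Gamma\to\Lambda$.
\end{thm}

After reducing both invariants to the surjective case, they realize $\phi$ by a locally trivial bundle of nilmanifolds. They then find a nonzero class in the compactly supported cohomology of a covering space. Kuanyshov~\cite{Ku} later obtained the bundle from Saito's extension theorem for solvable Lie groups, keeping the cohomological step.

We replace both the bundle and the cohomological step by an induction on the Hirsch length of the image. The inductive step, Lemma~\ref{step}, comes down to the fact that a nonzero monomial is not divisible by $t-1$. It adapts to homomorphisms the classical computation of the cohomological dimension of an extension by $\Z$ (compare~\cite[Theorem 5.5]{Bi}). Lie groups, nilmanifolds, compact supports, Ganea fibrations and the Berstein--Schwarz class are not needed. The outcome is Theorem~\ref{main}, which contains Theorem~\ref{DK} as well as the theorem of~\cite{Ku} on almost nilpotent groups.

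Section~\ref{counter} is not used in that proof, and it has two purposes. First, it reproves the other result of~\cite{DK}, a counterexample among geometrically finite groups, without hyperbolization, stable cohomotopy or Steenrod squares. Second, it clarifies the scope of the theorem. The abstract of the arXiv version of~\cite{DK} allows an arbitrary target, but the proof there needs a torsion free image, and the question of allowing torsion is raised in~\cite{Ku}. Theorem~\ref{torsion} shows that the unrestricted statement is false, already for $\Lambda=\Z_2$.

\section{Preliminaries}

\subsection{Nilpotent groups}
A group $\pi$ is {\em poly-$\Z$ of length $n$} if it has a subnormal series with exactly $n$ factors, all infinite cyclic. A group is {\em geometrically finite} if it has a finite classifying complex. The following facts are standard.

\begin{prop}\label{poly}
(1) Finitely generated torsion free nilpotent groups are poly-$\Z$.

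(2) Subgroups of poly-$\Z$ groups are poly-$\Z$.

(3) A poly-$\Z$ group of length $n$ has a finite classifying complex of dimension $n$.
\end{prop}
\begin{proof}
For (1) see~\cite[5.2.20]{Ro}. For (2), intersect the series with the subgroup and discard repetitions. For (3), write $\pi=\pi_0\rtimes\Z$ with $\pi_0$ of length $n-1$ and use induction: $B\pi$ is the mapping torus of a cellular self-map of $B\pi_0$.
\end{proof}

\subsection{Category and dimension}
The next fact is also standard (see~\cite{Sch},~\cite{CLOT}).

\begin{prop}\label{skeleton}
Let $f:B\Gamma\to B\Lambda$ induce $\phi$. Then $\cat\phi\le k$ if and only if $f$ factors up to homotopy through a complex of dimension at most $k$. In particular, $\cd(\phi)\le\cat\phi$.
\end{prop}
\begin{proof}
A connected $k$-complex is covered by $k+1$ open sets contractible in it, and we can pull these back to $B\Gamma$. Conversely, let $\cat\phi\le k$. Then the principal $\Lambda$-bundle classified by $f$ is trivial over $k+1$ open sets that cover $B\Gamma$. A partition of unity gives an equivariant map from its total space to the join $J$ of $k+1$ copies of $\Lambda$. Hence $f$ factors up to homotopy through the $k$-complex $J/\Lambda$.
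\end{proof}

\subsection{The Wang sequence}
Let $\pi_0$ be a normal subgroup of $\pi$ such that $\pi/\pi_0$ is infinite cyclic, generated by the class of $t\in\pi$. Let $M$ be a $\pi$-module. Applying $\Ext_{\Z\pi}(-,M)$ to
$$
0\to\Z[\pi/\pi_0]\xrightarrow{\,t-1\,}\Z[\pi/\pi_0]\to\Z\to0
$$
gives the exact {\em Wang sequence}
$$
H^k(\pi_0,M)\xrightarrow{\,t-1\,}H^k(\pi_0,M)\xrightarrow{\ \delta\ }H^{k+1}(\pi,M).
$$
Here $t$ acts on cochains by $(tc)(g_1,\dots,g_k)=t\cdot c(t^{-1}g_1t,\dots,t^{-1}g_kt)$.

Let $\phi:\Gamma\to\pi$ be an epimorphism, let $\Gamma_0=\phi^{-1}(\pi_0)$, and let $\phi_0:\Gamma_0\to\pi_0$ be the restriction. Since $\Gamma/\Gamma_0=\pi/\pi_0$, the same short exact sequence gives the Wang sequence of $(\Gamma,\Gamma_0)$, and $\phi^*\delta=\delta\phi_0^*$ by naturality.

\section{Reduction to epimorphisms}

We need only one inequality, and only for $\cd$. The argument is that of~\cite[Theorem 3.3]{DK}.

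\begin{lemm}\label{image}
Let $\phi:\Gamma\to\Lambda$ have image $\pi$, and let $\phi':\Gamma\to\pi$ be the resulting epimorphism. Then $\cd(\phi')\le\cd(\phi)$.
\end{lemm}
\begin{proof}
Let $A$ be a $\pi$-module, let $C=\Hom_\pi(\Z\Lambda,A)$, and let $\epsilon:C\to A$ be evaluation at $1$. By Shapiro's Lemma~\cite[III.6]{Br}, every $a\in H^k(\pi,A)$ equals $\epsilon_*(b|_\pi)$ for some $b\in H^k(\Lambda,C)$. Then $\phi'^*a=\epsilon_*\phi^*b$, so $\phi'^*a\ne0$ implies $\phi^*b\ne0$.
\end{proof}

\section{Homomorphisms of nilpotent groups}

\begin{lemm}\label{step}
Let $\phi:\Gamma\to\pi$ be an epimorphism and let $\pi_0\subset\pi$ be a normal subgroup with $\pi/\pi_0\cong\Z$. Suppose that $\Gamma_0=\phi^{-1}(\pi_0)$ is geometrically finite. Then the restriction $\phi_0:\Gamma_0\to\pi_0$ satisfies
$$\cd(\phi)\ge\cd(\phi_0)+1.$$
\end{lemm}
\begin{proof}
Let $a\in H^k(\pi_0,A)$ be a class with $\phi_0^*a\ne0$, and let $t\in\pi$ generate $\pi/\pi_0$. Put
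$$M=\Z\pi\otimes_{\Z\pi_0}A=\bigoplus_{i\in\Z}t^iA,$$
and regard $a$ as a class in $H^k(\pi_0,M)$. Each $t^iA$ is a $\pi_0$-submodule. Since $B\Gamma_0$ is a finite complex, its cohomology commutes with direct sums of coefficients, so
$$H^k(\Gamma_0,M)=\bigoplus_{i\in\Z}V_i,\qquad V_i=H^k(\Gamma_0,t^iA).$$
The action of $t$ takes $V_i$ isomorphically onto $V_{i+1}$.

If $x\ne 0$ has its first and last nonzero components in $V_i$ and $V_j$, then $(t-1)x$ has nonzero components in both $V_i$ and $V_{j+1}$. Therefore the nonzero element $\phi_0^*a\in V_0$ is not in the image of $t-1$. By the Wang sequence,
$$\phi^*(\delta a)=\delta(\phi_0^*a)\ne0\quad\text{in } H^{k+1}(\Gamma,M).$$
Thus $\cd(\phi)\ge k+1$.
\end{proof}

\begin{thm}\label{main}
Let $\phi:\Gamma\to\Lambda$ be a homomorphism from a poly-$\Z$ group to any group. If its image $\pi$ is poly-$\Z$ of length $n$, then
$$\cat\phi=\cd(\phi)=n.$$
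In particular, $\cat\phi=\cd(\phi)$ whenever $\Gamma$ is a finitely generated torsion free nilpotent group and $\phi(\Gamma)$ is torsion free.
\end{thm}
\begin{proof}
By Proposition~\ref{poly}, all subgroups of $\Gamma$ are geometrically finite. An epimorphism onto the trivial group has $\cd=0$. Applying Lemma~\ref{step} to each of the $n$ steps in the series of $\pi$, we get $\cd(\phi')\ge n$ for $\phi':\Gamma\to\pi$. On the other hand, $B\Gamma\to B\Lambda$ factors through the $n$-complex $B\pi$. By Lemma~\ref{image} and Proposition~\ref{skeleton},
$$n\le\cd(\phi')\le\cd(\phi)\le\cat\phi\le n.$$
For the last assertion, apply Proposition~\ref{poly}(1) to $\Gamma$ and to $\phi(\Gamma)$.
\end{proof}

\section{Counterexamples}\label{counter}

\subsection{An aspherical 4-manifold}
The example of~\cite[Theorem 5.4]{DK} is a hyperbolization of Bolotov's circle bundle~\cite{Bo} over $(S^2\times S^1)\#T^3$. We keep Bolotov's mechanism but choose a base that is already aspherical. The lower bound for the category is then Pontryagin's framed circle argument~\cite{Po}. Give $T^3=\R^3/\Z^3$ its usual cell structure and let $y$ be the center of the $3$-cell.

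\begin{prop}\label{base}
There are a closed oriented aspherical $3$-manifold $N$, a smooth map $f:N\to T^3$, a torus $S\subset N$ and a class $e\in H^2(N;\Z)$ such that

(a) $y$ is a regular value of $f$ with exactly one preimage;

(b) $f$ is constant on $S$, and $\langle e,[S]\rangle=1$.
\end{prop}
\begin{proof}
Let $P$ be the annulus $S^1\times[0,1]$ with an interior disk replaced by a one-holed torus $P_0$. Let $h:P\to T^2$ collapse the complement of the interior of $P_0$ to the point $0$. Let $r:P\to S^1$ collapse $P_0$ to a point and then project the resulting annulus to $S^1$. We take both maps smooth, with $h$ a diffeomorphism over $T^2\setminus\{0\}$ and $r$ the usual projection near $\partial P$.

Form $N$ from two copies of $P\times S^1$ by gluing the boundary point $((s,i),t)$ of the first to the point $((t,i),s)$ of the second, for $i=0,1$. The gluing reverses the boundary orientations, so $N$ is oriented. The two pieces are aspherical and their boundary tori are $\pi_1$-injective, so $N$ is aspherical~\cite[Theorem 1B.11]{Ha}. Define
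$$
f(z,t)=\begin{cases}(h(z),t)&\text{on the first copy,}\\ (0,r(z))&\text{on the second copy.}\end{cases}
$$
The formulas agree along the boundary, and (a) holds because $y\notin\{0\}\times S^1$.

Choose simple closed curves $\alpha,\beta$ in $P_0$ that cross once. In the second copy, put $S=\alpha\times S^1$ and let $e$ be Poincar\'e dual to the suitably oriented curve $\beta\times\{0\}$. Since $r$ is constant on $P_0$, we get (b).
\end{proof}

\begin{thm}\label{four}
Let $p:W\to N$ be the principal circle bundle with Euler class $e$, and let $g=f\circ p$. Then $W$ is a closed aspherical $4$-manifold, and $g_\#:\pi_1(W)\to\Z^3$ is an epimorphism with $\cd(g_\#)<3$ and $\cat g_\#=3$.
\end{thm}
\begin{proof}
The homotopy sequence of $p$ shows that $W$ is aspherical and that $p_\#$ is onto. Since $f$ has degree $\pm1$, the homomorphism $g_\#$ is onto.

Let $A$ be a local system on $N$ pulled back from $T^3$. It is constant on $S$, so each element $a$ of the stalk at $z\in S$ defines a class $a[S]\in H_2(N;A)$, and $a[S]\frown e=a[z]$. Thus the cap product with $e$ maps $H_2(N;A)$ onto $H_0(N;A)$. By Poincar\'e duality, every class in $H^3(N;A)$ is a cup multiple of $e$. As $p^*e=0$, it follows that $\cd(g_\#)<3$.

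Clearly $\cat g_\#\le3$. Suppose that $\cat g_\#\le2$. By Proposition~\ref{skeleton} and cellular approximation, there is a homotopy $G:W\times[0,1]\to T^3$ from $g$ to a map that misses $y$. We may assume that $G$ is smooth, stationary near time $0$, and transverse to $y$. By (a), $g^{-1}(y)$ is a single fiber $p^{-1}(x)$. It is therefore the whole boundary of a component $F$ of the compact surface $G^{-1}(y)$. The differential $dG$ identifies the normal bundle of $F$ with $F\times T_yT^3$. So $F$ is orientable with one boundary circle, and $\chi(F)$ is odd.

Like every orientable $3$-manifold, $N$ has a tangent frame $(w_1,w_2,w_3)$. Its horizontal lift, the generator $v$ of the circle action and the time direction give a frame $(v,\partial_t,w_1,w_2,w_3)$ of $W\times[0,1]$. Along $\partial F$, the pair $(v,\partial_t)$ is a frame of $TF$, and $dG$ takes the $w_i$ to the constant basis $df_x(w_i)$ of $T_yT^3$. Hence the frame $(v,\partial_t)$ extends over $F$ after three trivial line bundles are added. Its relative Stiefel--Whitney class in $H^2(F,\partial F;\Z_2)$ therefore vanishes. But this class is the mod $2$ reduction of the relative Euler class, whose value is $\chi(F)$ by the Poincar\'e--Hopf theorem. This is a contradiction.
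\end{proof}

\subsection{Torsion in the image}
Here we bound the category from below by complex $K$-theory, a known method for double coverings (compare~\cite{St}). We use two standard facts (see~\cite{At}). First, if $p:S(E)\to T$ is the unit circle bundle of a complex line bundle $E$ over a compact space, then the kernel of $p^*:K(T)\to K(S(E))$ is the ideal generated by $E-1$, by the Thom isomorphism. Second, the Chern character of any element of the $K$-theory of a torus is an integral class, by the K\"unneth formula.

\begin{thm}\label{torsion}
For every $s\ge1$ there are a finitely generated torsion free nilpotent group $\Gamma$ and an epimorphism $\phi:\Gamma\to\Z_2$ with $\cd(\phi)\le5$ and $\cat\phi>s$.
\end{thm}
\begin{proof}
Put $m=2^s$, $n=2m-1$ and $T=T^{2n}$. Let $x_1,y_1,\dots,x_n,y_n$ be a basis of $H^1(T;\Z)$, and let $L$ be the line bundle with Chern class $c=\sum x_iy_i$. All the classes $c^j/j!$ are integral, and $c^n/n!$ is the orientation class.

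Let $p:M=S(L^2)\to T$ be the unit circle bundle of $L\otimes L$. Then $M$ is aspherical and $\Gamma=\pi_1(M)$ is a central extension of $\Z^{2n}$ by $\Z$. So $\Gamma$ is finitely generated, torsion free and nilpotent. The connected double covering $S(L)\to M$, $v\mapsto v\otimes v$, defines an epimorphism $\phi:\Gamma\to\Z_2$. The complex line bundle on $M$ associated with the sign representation of $\Z_2$ is $\lambda=p^*L$.

The generator $u\in H^2(\Z_2,\Z)$ is the Chern class of the sign representation, so $\phi^*u=p^*c$. Since $2c$ is the Euler class of $p$,
$$\phi^*(u^3)=p^*(2c)\smile p^*(c^2/2)=0.$$
By the periodicity of the cohomology of $\Z_2$~\cite[VI.9]{Br}, every class of degree at least $6$, with any coefficients, is a multiple of $u^3$. Hence $\cd(\phi)\le5$.

Let $k=\cat\phi$. Then $\lambda$ is trivial on $k+1$ open sets that cover $M$, and the cup-length argument gives $(\lambda-1)^{k+1}=0$ in $K(M)$. Since $\lambda^2=1$, this says that $2^k(\lambda-1)=0$. So $2^k(L-1)$ is divisible by $L^2-1$ in $K(T)$. Taking Chern characters, we find an integral class $\xi$ with $2^k(e^c-1)=(e^{2c}-1)\xi$. The series $(e^c-1)/c$ and $e^c+1$ are invertible in $H^*(T;\Q)$, and therefore
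$$
c\,\xi=\frac{2^kc}{e^c+1}=2^k\Big(\frac{c}{e^c-1}-\frac{2c}{e^{2c}-1}\Big)=2^k\sum_j(1-2^j)B_j\frac{c^j}{j!},
$$
where the $B_j$ are the Bernoulli numbers. Multiply by $c^{m-1}/m!$ and evaluate on $[T]$:
$$
\Big\langle\frac{c^m}{m!}\,\xi,[T]\Big\rangle=2^k(1-2^m)\binom{2m-1}{m}\frac{B_m}{m}.
$$
The left side is an integer. The binomial coefficient is odd because $m$ is a power of $2$. Since $m$ is even, $B_m$ has $2$-adic valuation $-1$ by the von Staudt--Clausen theorem. The right side thus has valuation $k-1-s$, and so $k>s$.
\end{proof}

\end{document}
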